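\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,width=15cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\LL{\mathfrak{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The minimal spectral five-partition of the disk and applications to Aharonov--Bohm operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that five equal sectors form the minimal spectral $5$-partition of the disk, and that this minimizer is unique up to rotation. This confirms a conjecture based on numerical evidence and completes the list of the values of $k$ for which $k$ equal sectors are minimal. We deduce the optimal lower bound for the eigenvalues of Aharonov--Bohm operators in the disk, with any number of half-integer poles, which have an eigenfunction with five nodal domains.
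\end{abstract}

\section{Introduction and main results}

This paper deals with spectral minimal partitions of the disk and with their description by Aharonov--Bohm operators. A minimal partition of a planar domain is the nodal partition of such an operator, with half-integer poles at the points where an odd number of interfaces meet \cite{BHH,NT,HH13}. This is one of the main reasons to study eigenvalues as functions of moving and colliding poles, as Abatangelo, Felli, Hillairet and L\'ena do in \cite{AFHL}. However, neither the number nor the position of the poles is known in advance, and very few minimal partitions having poles have been determined. We first solve this problem for five cells in the disk, and then draw the consequence for magnetic eigenfunctions.

\subsection{Minimal partitions of the disk}

Let $\Omega\subset\RR^2$ be the unit disk. A \emph{$k$-partition} is a family of $k$ disjoint, nonempty, connected open sets $D_1,\dots,D_k\subset\Omega$, called \emph{cells}. Its \emph{energy} is $\max_i\lambda_1(D_i)$, where $\lambda_1$ is the first Dirichlet eigenvalue. The infimum of the energy is denoted by $\LL_k(\Omega)$, and a partition attaining it is \emph{minimal}. Two partitions are \emph{equivalent} if, after relabelling, their cells have the same ground states.

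We call a partition \emph{regular} if its cells are the components of the complement in $\Omega$ of finitely many $C^1$ arcs, which meet each other and $\partial\Omega$ at finitely many points and with equal angles. It is \emph{bipartite} if two colours suffice to distinguish any two cells sharing an arc. We rely on the following results of Helffer, Hoffmann-Ostenhof and Terracini, which build on \cite{CTV}.

\begin{thm}{\rm\cite[Section 1.2 and Proposition 9.2]{HHT}}\label{t:HHT}
Minimal $k$-partitions exist, and each of them is equivalent to a regular one. A bipartite minimal partition consists of the nodal domains of a Dirichlet eigenfunction of $\Omega$. For the disk, this happens only when $k=1,2,4$.
\end{thm}

Let $j_{\nu,n}$ be the $n$-th positive zero of the Bessel function $J_\nu$. The partition into $k\ge2$ equal sectors has energy $j_{k/2,1}^2$. It is minimal for $k=2$ and $k=4$ \cite{HHT}. Numerical computations led to the conjecture that it is also minimal for $k=3$ and $k=5$, see \cite[Section 7.1]{BH}, \cite{HH13} and \cite{BB}. After partial results going back to \cite{HH10}, the case $k=3$ was recently settled by Sundqvist \cite{S}. For $k=5$, the best result known to us is due to Berkolaiko, Canzani, Cox and Marzuola.

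\begin{thm}{\rm\cite[Theorem 6.1]{BCCM}}\label{t:BCCM}
Five equal sectors have the least energy among the $5$-partitions of $\Omega$ whose boundary set contains a curve joining the centre to $\partial\Omega$.
\end{thm}

Our main result removes the restriction on the competitors.

\begin{thm}\label{t:main}
We have
\[
\LL_5(\Omega)=j_{5/2,1}^2=33.217\ldots
\]
Every minimal $5$-partition of $\Omega$ is equivalent to a partition into five equal sectors.
\end{thm}

This was the last undecided case of the following classification.

\begin{cor}\label{c:class}
Let $k\ge2$. The partition of the disk into $k$ equal sectors is minimal if and only if $k\le5$.
\end{cor}

\begin{rem}
The proof in \cite{S} transplants the problem to the sphere, where three equal lunes are minimal \cite{HHTs}. This route is closed for $k=5$. Indeed, five equal lunes are not minimal: their energy $35/4$ is also that of the six cells obtained by cutting three equal lunes along the equator. In the disk there is moreover a close competitor with a different topology, since a central disk surrounded by four annular sectors has energy about $35.8$.
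\end{rem}

\subsection{Aharonov--Bohm potentials with many poles}

For a finite set $X\subset\Omega$, let $H_X$ be the Friedrichs extension of $(i\nabla+A_X)^2$ on $C_c^\infty(\Omega\setminus X)$, where
\[
A_X(x)=\frac12\sum_{a\in X}\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2}.
\]
Let $\theta_a$ be the polar angle about $a$. The operator $H_X$ commutes with the conjugation $Ku=\bar u\prod_{a\in X}e^{i\theta_a}$, and $u$ is called \emph{$K$-real} if $Ku=u$. The nodal set of a $K$-real eigenfunction consists of arcs. An odd number of them meet at each pole, and an even number at any other interior point \cite{NT,HH13}.

\begin{cor}\label{c:AB}
Let $X\subset\Omega$ be finite and let $u$ be a $K$-real eigenfunction of $H_X$ with eigenvalue $\lambda$. If $u$ has at least five nodal domains, then $\lambda\ge j_{5/2,1}^2$. Equality holds if and only if $X=\{0\}$ and the nodal domains are five equal sectors.
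\end{cor}

This bound does not follow from an estimate of the fifth eigenvalue of $H_X$. When two poles collide, as in \cite{AFHL}, that eigenvalue tends to $\lambda_5(\Omega)=j_{2,1}^2<j_{5/2,1}^2$, see \cite{L}.

\medskip

The proof of Theorem \ref{t:main} distinguishes two cases, according to the number of cells which meet a fixed small disk about the centre.

In Section \ref{s:near} at least two cells do. We cut the disk along a radius, and rotate the cut until a combination of the five ground states satisfies five linear conditions, one more than linear algebra provides. This combination is periodic on some circles and antiperiodic on the others. A Hardy inequality covering both possibilities forces it to be the eigenfunction whose nodal set defines the sectors.

In Section \ref{s:far} only one cell meets the small disk. We divide the remaining annulus into four sectors adapted to the other cells, and bound the energy of the central cell from below in each of them. The sum of these bounds gives a contradiction.

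Some ingredients have well-known antecedents. Replacing half-integer poles by boundary conditions on a segment is the device of \cite{BHH,AFHL}. The Hardy inequality for antiperiodic functions is in the spirit of \cite{LW}, and a topological argument was used to place the poles in \cite{HHTs}. The combinations $u_i-\sum_{j\ne i}u_j$ of Lemma \ref{l:three} come from \cite{CTV}. The only numerical input is a short list of values of special functions, given in Appendix \ref{s:num}.

\section{Preliminaries}

It is convenient to dilate the disk. From now on
\[
R=j_{5/2,1}=5.763459\ldots,\qquad \eps=0.2,\qquad \rho=2.4,\qquad B_r=\{|x|<r\},
\]
and $Q(u)=\int(|\nabla u|^2-u^2)\,dx$, the integral being taken over the set where $u$ is considered. All functions are real valued. Functions are \emph{segregated} if the product of any two of them vanishes almost everywhere.

We fix a regular minimal partition $D_1,\dots,D_5$ of $B_R$. Let $u_i$ be a positive ground state of $D_i$, extended by zero. These functions are continuous and segregated. Comparison with five equal sectors gives
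\begin{equation}\label{eq:neg}
Q(u_i)\le0,\qquad i=1,\dots,5.
\end{equation}

\subsection{Cells which do not wind around the centre}

\begin{dfn}
A cell $D$ is \emph{liftable} if $0\notin D$ and the polar angle has a continuous branch $\vartheta$ on $D$.
\end{dfn}

Such a branch is bounded, because $\partial D$ consists of finitely many $C^1$ arcs.

\begin{lem}\label{l:lift}
At least one cell is liftable. If $D_1$ is the only cell meeting $B_\eps$, then one of $D_2,\dots,D_5$ is liftable.
\end{lem}

\begin{proof}
A cell which is not liftable contains a Jordan curve surrounding $0$. If all five cells contain such curves, the curves are nested, and we number the cells from the inside out. The curve in $D_i$ separates the cells of smaller index from those of larger index. Thus only consecutive cells can share an arc. The partition is then bipartite, which contradicts Theorem \ref{t:HHT}.

For the second statement, curves of this kind in $D_2,\dots,D_5$ would all surround $B_\eps$, and hence $D_1$. The same contradiction follows.
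\end{proof}

\subsection{Radial forms}

Separation of variables leads to the forms
\[
q_\nu^{a,b}(g)=\int_a^b\Big(g'^2+\frac{\nu^2}{r^2}g^2-g^2\Big)r\,dr,
\]
which increase with $\nu\ge0$. We write $h_\varphi=r\varphi'/\varphi$. If $\varphi$ is a solution of Bessel's equation of order $\nu$ without zeros in $[a,b]$, integration by parts gives the ground state representation
\begin{equation}\label{eq:gs}
q_\nu^{a,b}(g)=\int_a^b\varphi^2\,|(g/\varphi)'|^2\,r\,dr+h_\varphi(b)g(b)^2-h_\varphi(a)g(a)^2 .
\end{equation}
The formula remains true, without the corresponding boundary term, at an endpoint where both $\varphi$ and $g$ vanish, and at $a=0$ when $\varphi=J_\nu$. We also recall that $Y_\nu/J_\nu$ increases on every interval free of zeros of $J_\nu$.

We set $f=J_{5/2}$ and $p=h_f$. By the product formula for $J_{5/2}$, the function $p$ decreases on $(0,R)$, starting from $5/2$. Moreover
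\begin{equation}\label{eq:p}
p(1)>2.35,\qquad p(1.8)>2.
\end{equation}

\begin{lem}\label{l:rad}
\begin{enumerate}[\rm(i)]
\item We have $q_0^{0,\eps}(g)\ge-0.0202\,g(\eps)^2$, $q_1^{0,\eps}(g)\ge0.98\,g(\eps)^2$ and $q_1^{0,1.8}(g)\ge0$.
\item There is $r_*\in(\rho,R)$ such that the forms
\[
q_0^{\eps,R}(g)+0.204\,g(\eps)^2,\qquad q_0^{1.8,R}(g)-2.055\,g(1.8)^2,\qquad q_0^{\rho,R}(g)
\]
are positive definite on the functions with $g(r_*)=g(R)=0$.
\item The form $q_3^{\rho,R}$ is positive definite on the functions with $g(R)=0$.
\item Let $\chi(r)=J_{1/6}(j_{1/6,1}r/R)$. If $g(R)=0$ and $\int_0^Rg\chi\,r\,dr=0$, then $q_{1/6}^{0,R}(g)\ge0$.
\item The form $q_0^{\eps,\rho}(g)-0.4\,g(\eps)^2$ is positive definite on the functions with $g(1.2)=0$. Without any constraint, $q_{3/2}^{\eps,\rho}(g)-0.4\,g(\eps)^2$ is positive definite, and $q_3^{\eps,\rho}(g)\ge1.7\,(g(\eps)^2+g(\rho)^2)$.
\end{enumerate}
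\end{lem}

\begin{proof}
We use \eqref{eq:gs} and the values in Appendix \ref{s:num}.

(i) We have $h_{J_0}(\eps)>-0.0202$, $h_{J_1}(\eps)>0.98$ and $h_{J_1}(1.8)>0$.

(ii) Let $Z=4J_0+Y_0$. The quotient $Z/J_0$ is positive at $\eps$ and negative at $R\in(j_{0,2},j_{0,3})$. Hence $Z$ has exactly one zero $r_*$ in $[\eps,R]$, and $j_{0,1}<r_*<j_{0,2}$. We apply \eqref{eq:gs} on both sides of $r_*$, noting that $h_Z(\eps)<0.204$, $h_Z(1.8)<-2.055$ and $h_Z(\rho)<0$.

(iii) The function $2J_3-Y_3$ is positive at $R<j_{3,1}$, hence on $(0,R]$. Its derivative at $\rho$ is negative.

(iv) It suffices to show that $j_{1/6,2}\ge R$. By a theorem of Elbert \cite{E}, $j_{\nu,n}$ is a concave function of $\nu\ge0$. Therefore $j_{1/6,2}\ge\frac23j_{0,2}+\frac13\cdot2\pi>5.77$.

(v) For the first form we use $J_0-2Y_0$ on $[\eps,1.2]$ and $4Y_0-J_0$ on $[1.2,\rho]$. Both are positive at $1.2$, hence on their intervals. The first has $h(\eps)<-0.42$ and the second has $h(\rho)>0$.

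For the second form we use $J_{3/2}-Y_{3/2}/200$. It is positive on $[\eps,\rho]$, with $h(\eps)<-0.44$ and $h(\rho)>0.07$.

Finally, in the variable $t=\log r$ we have $q_3^{\eps,\rho}(g)\ge\int(g_t^2+1.8^2g^2)\,dt$, on an interval of length $\log12$. Minimizing on each half of this interval gives the constant $1.8\tanh(0.9\log12)>1.7$.
\end{proof}

\section{Partitions with two cells near the centre}\label{s:near}

This section is devoted to the following statement.

\begin{prop}\label{p:near}
If at least two cells meet $B_\eps$, then $D_1,\dots,D_5$ are five equal sectors.
\end{prop}

\subsection{Choice of a cut}

Let $S=\{0<r<R,\ 0<\theta<2\pi\}$ be the disk cut along a radius. A function $w\in H^1(S)$ may have different traces on the two sides of the cut. We expand it as
\[
w=\sum_{n\ge0}w_n(r)\cos(n\theta/2).
\]

\begin{lem}\label{l:cut}
After a rotation of the partition, there exist $c\in\RR^5\setminus\{0\}$ and $w\in H^1(S)$ such that $|w|=\sum_i|c_i|u_i$, $Q(w)\le0$, and
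\begin{equation}\label{eq:constr}
w_0(r_*)=0,\qquad \int_0^Rw_n\chi\,r\,dr=0\quad\text{for }n=1,\dots,4.
\end{equation}
\end{lem}

\begin{proof}
Let $D_j$ be liftable, with branch $\vartheta$. For $\alpha\in\RR$ define functions on $S$ by
\[
v_j^\alpha(r,\theta)=\big(u_j\operatorname{sgn}(\vartheta-\alpha)\big)(r,\alpha+\theta),\qquad v_i^\alpha(r,\theta)=u_i(r,\alpha+\theta)\quad(i\ne j).
\]
The sign is locally constant in $D_j$ away from the ray of angle $\alpha$. Hence the $v_i^\alpha$ are segregated functions in $H^1(S)$, and $Q(v_i^\alpha)=Q(u_i)\le0$.

Apply the five linear functionals in \eqref{eq:constr} to these five functions, and let $\Delta(\alpha)$ be the determinant of the resulting matrix. It is continuous by dominated convergence. Choose $\alpha_0<\inf\vartheta$ and an integer $l$ with $\alpha_0+2\pi l>\sup\vartheta$. Passing from $\alpha_0$ to $\alpha_0+2\pi l$ reverses the sign of $v_j^\alpha$ and leaves the other four functions unchanged. So $\Delta$ vanishes at some $\alpha$. We take $w=\sum_ic_iv_i^\alpha$, with $c\neq0$ in the kernel of the matrix.
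\end{proof}

\subsection{Hardy inequalities}

For $a,b\ge0$ we set
\[
\ell(a,b)=\Big[\tfrac14a^2-\tfrac14\big(a-\tfrac53b\big)_+^2-\tfrac9{100}b^2\Big]_+ .
\]
This function is homogeneous of degree two and nondecreasing in $a$, and $\ell(1,y)>0$ exactly when $0<y<5/3$. Splitting the integral at $y=3/5$ gives
\begin{equation}\label{eq:loss}
\int_0^\infty\ell(1,y)\frac{dy}y=\frac38+\frac14\log\frac{25}9-\frac18<0.51 .
\end{equation}

\begin{lem}\label{l:circle}
Let $v\in H^1(0,2\pi)$ vanish at some point and satisfy $|v(0)|=|v(2\pi)|$. Let $b\in\RR$, let $e=v-b\cos(5\theta/2)$, and let $a$ be the mean of $e$. Then
\[
\frac89\cdot\frac1{2\pi}\int_0^{2\pi}e'^2\,d\theta\ge\frac{a^2}4-\ell(|a|,|b|).
\]
\end{lem}

\begin{proof}
If $g(0)+g(2\pi)=0$, then $\int g=\int(\pi-\theta)g'$. By the Cauchy--Schwarz inequality, the mean $\bar g$ satisfies
\begin{equation}\label{eq:anti}
\frac1{2\pi}\int_0^{2\pi}g'^2\,d\theta\ge\frac3{\pi^2}\bar g^2 .
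\end{equation}
When $v(0)=-v(2\pi)$ this applies to $e$, and we conclude because $\frac89\cdot\frac3{\pi^2}>\frac14$.

When $v(0)=v(2\pi)$, the function $\tilde e=e+b(1-\theta/\pi)$ is periodic and has mean $a$. At a zero $\theta_0$ of $v$ it equals $b\,\xi(\theta_0)$, where $\xi(\theta)=1-\theta/\pi-\cos(5\theta/2)$.

We claim that $|\xi|\le5/3$. Since $\xi$ is odd about $\pi$, it is enough to consider $[0,\pi]$. The bound is clear on $[0,\pi/5]$ and on $[\pi/3,\pi]$, and $\xi$ is increasing in between.

Applying \eqref{eq:anti} to $\tilde e-\tilde e(\theta_0)$ on $(\theta_0,\theta_0+2\pi)$, we obtain
\[
\frac1{2\pi}\int e'^2=\frac{b^2}{\pi^2}+\frac1{2\pi}\int\tilde e'^2\ge\frac{b^2}{\pi^2}+\frac3{\pi^2}\Big(|a|-\frac53|b|\Big)_+^2 .
\]
Since $\frac8{9\pi^2}>\frac9{100}$, the lemma follows.
\end{proof}

The error $\ell$ is significant only when $a$ and $b$ are comparable. We shall have $b=\kappa f(r)$, which varies rapidly with $r$, so that few circles contribute. The next lemma makes this precise.

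\begin{lem}\label{l:hardy}
Let $g$ be a radial function in $H^1_0(B_R)$ with $g(r_*)=0$, and let
\[
E=q_0^{0,R}(g)+\frac14\int_\eps^{1.8}g^2\,\frac{dr}r .
\]
Then $E>0$ unless $g=0$. Moreover, for every $\kappa\in\RR$,
\[
\int_\eps^{1.8}\ell(|g|,|\kappa|f)\,\frac{dr}r\le\frac{51}{53}\,E .
\]
\end{lem}

\begin{proof}
Lemma \ref{l:rad} (i)--(ii) gives
\[
E\ge q_{1/2}^{\eps,1.8}(g)-0.0202\,g(\eps)^2+2.055\,g(1.8)^2 .
\]
The functions $\varphi_-=r^{-1/2}\sin(r+0.2)$ and $\varphi_+=r^{-1/2}\sin(2.66-r)$ solve Bessel's equation of order $1/2$ and are positive on $[\eps,1.8]$. They satisfy $h_{\varphi_-}(\eps)<-0.026$ and $h_{\varphi_+}(1.8)>-2.05$. Fix $r\in[\eps,1.8]$, and use \eqref{eq:gs} with $\varphi_-$ to the left of $r$ and with $\varphi_+$ to the right. We find $E\ge C(r)g(r)^2$, where
\[
C(r)=h_{\varphi_-}(r)-h_{\varphi_+}(r)=\frac{2r\sin2.86}{\cos(2.46-2r)-\cos2.86}.
\]
The numerator exceeds $0.5557\,r$. The denominator is less than $0.491$ at $\eps$ and has derivative at most $2$, so it is less than $2.455\,r$. It is also less than $1.961$. Hence $C>0.226$ on $[\eps,1]$ and $C>0.28$ on $[1,1.8]$. By \eqref{eq:p}, $Cp>0.53$ on the whole interval. Thus $E\ge0$ and
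\[
|g|\le G:=\sqrt{Ep/0.53}\qquad\text{on }[\eps,1.8].
\]
If $E=0$, then $g$ vanishes on $[\eps,1.8]$. It then vanishes everywhere, by Lemma \ref{l:rad} (ii) and because $\eps<j_{0,1}$.

The integral inequality is trivial when $E=0$ or $\kappa=0$. Otherwise put $y=|\kappa|f/G$. Since $G$ decreases, $y'/y\ge p/r$. Therefore
\[
\int_\eps^{1.8}\ell(|g|,|\kappa|f)\frac{dr}r\le\frac E{0.53}\int_\eps^{1.8}\ell(1,y)\,p\,\frac{dr}r\le\frac E{0.53}\int_0^\infty\ell(1,y)\frac{dy}y ,
\]
and \eqref{eq:loss} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:near}}

\begin{proof}[Proof of Proposition \ref{p:near}]
Let $w$ be given by Lemma \ref{l:cut}. By \eqref{eq:neg}, no cell is contained in $B_2$. So every circle of radius $r\in[\eps,1.8]$ meets two different cells, and $w$ vanishes somewhere on it. Since $|w|$ is continuous across the cut, Lemma \ref{l:circle} applies on almost all of these circles.

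The function $W=f(r)\cos(5\theta/2)$ solves $-\Delta W=W$ in $S$. It vanishes for $r=R$ and satisfies the Neumann condition on both sides of the cut. Hence $e=w-\kappa W$ has $Q(e)=Q(w)\le0$ for every $\kappa$. We choose $\kappa$ so that $\int_0^Re_5\chi\,r\,dr=0$, which is possible since $f$ and $\chi$ are positive. By Parseval's identity,
\begin{equation}\label{eq:pars}
Q(e)=2\pi\,q_0^{0,R}(e_0)+\pi\sum_{n\ge1}q_{n/2}^{0,R}(e_n).
\end{equation}
For $1\le n\le5$, Lemma \ref{l:rad} (iv) and \eqref{eq:constr} give
\begin{equation}\label{eq:low}
q_{n/2}^{0,R}(e_n)\ge\Big(\frac{n^2}4-\frac1{36}\Big)\int_0^Re_n^2\frac{dr}r\ge\frac89\cdot\frac{n^2}4\int_0^Re_n^2\frac{dr}r .
\end{equation}
For $n\ge6$ we have
\[
q_{n/2}^{0,R}(e_n)-\frac89\cdot\frac{n^2}4\int_0^{1.8}e_n^2\frac{dr}r\ge q_1^{0,1.8}(e_n)+q_3^{1.8,\rho}(e_n)+q_3^{\rho,R}(e_n)\ge0,
\]
by Lemma \ref{l:rad} (i) and (iii), and because $\rho<3$. Summing over $n$ and applying Lemmas \ref{l:circle} and \ref{l:hardy} with $g=e_0$, we get
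\[
0\ge\frac{Q(e)}{2\pi}\ge q_0^{0,R}(e_0)+\frac89\int_\eps^{1.8}\frac1{2\pi}\int_0^{2\pi}(\partial_\theta e)^2\,d\theta\,\frac{dr}r\ge\frac2{53}\,E .
\]
Thus $e_0=0$. Each remaining term in \eqref{eq:pars} is positive unless $e_n=0$. This follows from \eqref{eq:low} for $n\le5$, and from $j_{n/2,1}>R$ for $n\ge6$. We conclude that $w=\kappa W$, with $\kappa\ne0$.

The continuous function $\sum_i|c_i|u_i=|\kappa W|$ is therefore positive in five equal open sectors, and each of these sectors lies in a single cell. Every cell meets one of the sectors, so every cell contains exactly one. Since the cells are open and disjoint, they coincide with the sectors.
\end{proof}

\section{Partitions with a central cell}\label{s:far}

We now exclude the remaining case.

\begin{prop}\label{p:far}
It is impossible that only one cell meets $B_\eps$.
\end{prop}

Throughout this section we assume that $D_1$ is the only cell meeting $B_\eps$, and we write $z=u_1$. Our aim is to prove that $Q(z)>0$.

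\subsection{Cutting the annulus}

A \emph{window} is a set $\{\eps<r<R,\ \theta\in I\}$, where $I\subset\RR$ is an open interval. Its \emph{opening} is the length of $I$. Functions on a window are always of class $H^1$ and vanish for $r=R$. No condition is imposed on the two radial sides. A window of opening $L$ thus has the angular modes $\cos(\pi n\theta/L)$, with $\theta$ measured from one side.

\begin{dfn}
A function is \emph{exterior} if it is nonnegative and vanishes for $r=\eps$. It is \emph{active} in a window if its restriction to that window is nonzero and satisfies $Q\le0$.
\end{dfn}

The Dirichlet condition at $r=\eps$ produces a small gain, which we need to quantify. Let $\|g\|^2=\int_\eps^Rg^2\,dr/r$ and
\[
\mu=4.4\,f(\eps)^2/\|f\|^2 .
\]

\begin{lem}\label{l:gain}
If $g(\eps)=g(R)=0$, then $q_{5/2}^{\eps,R}(g)\ge\mu\|g\|^2$. If two segregated exterior functions are active in a window of opening $L$, then
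\begin{equation}\label{eq:Lmin}
L\ge\frac{2\pi}5\Big(1+\frac{2\mu}{25}\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:gs} and the Cauchy--Schwarz inequality,
\[
\frac{g(r)^2}{f(r)^2}\le q_{5/2}^{\eps,R}(g)\int_\eps^r\frac{ds}{sf(s)^2}.
\]
Consequently
\[
\|g\|^2\le q_{5/2}^{\eps,R}(g)\int_\eps^RT(s)\frac{ds}s,\qquad T(s)=\frac1{f(s)^2}\int_s^Rf^2\,\frac{dr}r .
\]
On $[\eps,1]$ we have $f(s)\ge f(\eps)(s/\eps)^{2.3}$ by \eqref{eq:p}. This interval therefore contributes at most $\|f\|^2/(4.6f(\eps)^2)$ to the integral.

On $[1,R]$ the function $f$ first increases and then decreases. Where it increases, $T\le\|f\|^2/f(1)^2$. Where it decreases, $T\le\log R<1.76$. Since $\|f\|^2\ge f(1)^2\log1.8$, in both cases
\[
T\le3\|f\|^2/f(1)^2\le3\cdot5^{-4.6}\|f\|^2/f(\eps)^2 .
\]
So $[1,R]$ contributes less than $0.004\,\|f\|^2/f(\eps)^2$. The first claim follows, as $1/4.6+0.004<1/4.4$.

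For the second claim, choose a nonzero combination of the two functions with zero mean on the arc $r=r_*$. It satisfies $Q\le0$. By Lemma \ref{l:rad} (ii) and the first claim, this is impossible if $\pi^2/L^2>25/4-\mu$. Hence $L\ge\pi(25/4-\mu)^{-1/2}$, which implies \eqref{eq:Lmin}.
\end{proof}

\begin{lem}\label{l:four}
The annulus $\{\eps<r<R\}$ can be cut along four radii into four windows, in each of which two exterior functions are active. These two functions and $z$ are segregated.
\end{lem}

\begin{proof}
We denote a window by its interval of angles. Let $v$ be exterior and active in $(a,b)$. For every $t\in(a,b)$, it is active in $(a,t)$ or in $(t,b)$.

The set of $t$ such that $v$ is active in $(a,t)$ is closed in $(a,b)$. Indeed, suppose that $v$ is active in $(a,t_n)$ and $t_n\to t$. The inequality $Q\le0$ passes to the limit. If $v$ vanished in $(a,t)$, it would be active in $(t,t_n)$ with zero trace on $\theta=t$. This is impossible once $t_n-t<\pi/5$, since all the angular frequencies then exceed $5/2$. The same argument applies to $(t,b)$.

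By Lemma \ref{l:lift} we may assume that $D_2$ is liftable. Using its branch $\vartheta$, we regard $u_2$ as a function on the window $\RR$ with bounded support. By connectedness of $\RR$, there is $\alpha$ such that it is active both in $(-\infty,\alpha)$ and in $(\alpha,\infty)$. Going back to the annulus, we obtain five segregated exterior functions
\[
u_2\mathbf 1_{\{\vartheta<\alpha\}},\quad u_2\mathbf 1_{\{\vartheta>\alpha\}},\quad u_3,\quad u_4,\quad u_5,
\]
all active in the window $(\alpha,\alpha+2\pi)$.

Now suppose that $n\ge3$ segregated exterior functions are active in $(a,b)$. Let $F_1$ be the set of $t$ for which at least two of them are active in $(a,t)$. Let $F_2$ be the set of $t$ for which at least $n-1$ of them are active in $(t,b)$. These two closed sets cover $(a,b)$. By \eqref{eq:Lmin}, points near $a$ are not in $F_1$ and points near $b$ are not in $F_2$. Hence $F_1\cap F_2\ne\emptyset$. Applying this with $n=5,4,3$ gives the four windows.
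\end{proof}

By \eqref{eq:Lmin}, the opening $L$ of each of the four windows satisfies
\begin{equation}\label{eq:Lrange}
\frac{2\pi}5<L\le\frac{4\pi}5\Big(1-\frac{3\mu}{25}\Big).
\end{equation}

\subsection{Three segregated functions in a window}

For $L$ as in \eqref{eq:Lrange}, we put
\begin{equation}\label{eq:m}
x=\frac{5L}4,\qquad y=x-\frac\pi2,\qquad
m=\begin{cases}(0.39-0.74\,y)/x,&\text{if }y\le\pi/3,\\ -0.29,&\text{if }y>\pi/3.\end{cases}
\end{equation}
On a window of opening $L$ we consider the Robin form
\[
Q^\gamma(v)=Q(v)-\gamma\int_{r=\eps}v^2\,d\theta,\qquad \gamma=0.0202+\frac m{1-m}.
\]

\begin{prop}\label{p:window}
There are no three nonzero, nonnegative, segregated functions on the window which all satisfy $Q^\gamma\le0$.
\end{prop}

For wide windows it suffices to count the nonpositive directions of $Q^\gamma$.

\begin{proof}[Proof of Proposition \ref{p:window} when $y>\pi/3$]
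Here $\gamma<-0.204$. By Lemma \ref{l:rad} (ii), $Q^\gamma$ is positive definite on the modes $n=0,1$ if their coefficients vanish at $r_*$.

By \eqref{eq:Lrange}, the other modes have frequencies $\nu$ with $\nu^2\ge(2\pi/L)^2\ge25/4+3\mu/2$. Write the coefficient of such a mode as $g=af+g_0$, with $g_0(\eps)=0$. By Lemma \ref{l:gain},
\begin{align*}
q_\nu^{\eps,R}(g)&\ge q_{5/2}^{\eps,R}(g_0)-p(\eps)a^2f(\eps)^2+\tfrac32\mu\|g\|^2\\
&\ge\mu\big(\|g_0\|^2+\tfrac32\|af+g_0\|^2\big)-\tfrac52a^2f(\eps)^2 .
\end{align*}
The first term in the last line is at least $\frac35\mu a^2\|f\|^2=2.64\,a^2f(\eps)^2$. So $q_\nu^{\eps,R}$ is positive definite.

Thus $Q^\gamma$ is positive definite on a subspace of codimension two, and it cannot be nonpositive on a space of dimension three.
\end{proof}

For narrower windows we need a larger value of $\gamma$, and we have to use the sign of the functions. We take $\theta\in(0,L)$ and divide the window into
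\[
P_0=\{r<\rho\},\qquad P_1=\{r>\rho,\ \theta<L/2\},\qquad P_2=\{r>\rho,\ \theta>L/2\}.
\]
Let $\Gamma$ be the union of the three interfaces. Let $Q_i$ be the part of $Q^\gamma$ corresponding to $P_i$, with no condition on $\Gamma$. We use the same symbol for the associated bilinear form.

\begin{lem}\label{l:three}
Let $L\le2\pi/3$ and $\gamma\le0.4$. Assume that there are functions $V_i$ on $P_i$, and a nonnegative measure $\beta$ on $\Gamma$ with bounded density, such that $\beta(\partial P_i)>0$ for each $i$ and
\begin{equation}\label{eq:cert}
Q_i(V_i,v)=-\int_{\partial P_i}v\,d\beta\quad\text{for all $i$ and all $v$ on $P_i$},\qquad\sum_iQ_i(V_i)<0 .
\end{equation}
Then the conclusion of Proposition \ref{p:window} holds.
\end{lem}

\begin{proof}
The nonzero angular frequencies are at least $3/2$ in $P_0$ and at least $3$ in $P_1$ and $P_2$. By Lemma \ref{l:rad} (ii), (iii) and (v), each $Q_i$ is positive definite on a hyperplane. Its second eigenvalue is therefore positive. In other words, $Q_i$ is positive definite on the $L^2$-orthogonal complement of its ground state $\psi_i$, which is radial and positive for $r<R$.

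Suppose that $v_0,v_1,v_2$ contradict the conclusion. For each $j$ there is a piece $P_i$ on which $v_j$ is nonzero and $Q_i(v_j)\le0$. No piece can serve two functions. After relabelling, $v_i$ is nonzero on $P_i$ and
\[
Q_i(v_i)\le0,\qquad Q_i(v_j)\ge0\quad(j\ne i).
\]
In particular, the first eigenvalue of $Q_i$ is nonpositive. Since $Q_i(V_i,\psi_i)<0$ by \eqref{eq:cert}, we get $\int_{P_i}V_i\psi_i>0$.

Let $M$ be the nonnegative matrix with zero diagonal and entries $M_{ij}=\int_{P_i}v_j\psi_i\big/\int_{P_i}v_i\psi_i$ for $j\ne i$. We claim that its spectral radius $\tau$ is less than $1$. If not, the Perron--Frobenius theorem gives a nonzero vector $c\ge0$ with $Mc=\tau c$ and $\tau\ge1$. Then $w_i=c_iv_i-\tau^{-1}\sum_{j\ne i}c_jv_j$ is orthogonal to $\psi_i$ in $P_i$, and at least one $w_i$ is nonzero there. This leads to the contradiction
\[
0<\sum_iQ_i(w_i)\le\sum_{i,j}c_j^2\,Q_i(v_j)=\sum_jc_j^2\,Q^\gamma(v_j)\le0 .
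\]

Hence $(1-M)^{-1}=\sum_{n\ge0}M^n$ has nonnegative entries. We can therefore choose $c\ge0$ so that, for every $i$, the function $\hat v_i=c_iv_i-\sum_{j\ne i}c_jv_j$ satisfies $\int_{P_i}(\hat v_i-V_i)\psi_i=0$. Then
\[
0\le\sum_iQ_i(\hat v_i-V_i)=\sum_jc_j^2\,Q^\gamma(v_j)+2\sum_i\int_{\partial P_i}\hat v_i\,d\beta+\sum_iQ_i(V_i).
\]
The first sum on the right is nonpositive. So is the second, because $\hat v_i+\hat v_j\le0$ for $i\ne j$. The third is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:window} when $y\le\pi/3$]
Here $L\le2\pi/3$, $-0.148<m<0.249$ and $\gamma<0.4$. We construct the objects required by Lemma \ref{l:three}.

\emph{The outer pieces.} Let $\phi=f/f(\rho)$. Let $\zeta$ solve Bessel's equation of order $0$ with $\zeta(R)=0$ and $\rho\zeta'(\rho)=1$. We set
\[
p_0=p(\rho),\qquad\omega=-\zeta(\rho),\qquad d=1+\omega p_0,\qquad N=\frac{25}4\int_\rho^R\phi^2\,\frac{dr}r .
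\]
By Appendix \ref{s:num},
\begin{equation}\label{eq:const}
1.588<p_0<1.589,\qquad0.099<\omega<0.1,\qquad1.157<d<1.159,\qquad7.8<N<7.88 .
\end{equation}
Integrating the derivative of $r(\zeta\phi'-\phi\zeta')$ gives
\begin{equation}\label{eq:cross}
\frac{25}4\int_\rho^R\zeta\phi\,\frac{dr}r=d .
\end{equation}
Let $s=(\sin x)/x$ be the mean of $\cos(5\theta/2)$ on $(0,L/2)$, and let $\delta$ be its variance. Put
\[
t=-\frac{\cos x}s=x\tan y\ge0,\qquad b=\frac d{s\,(p_0d+Nt)},\qquad a=1-bp_0s .
\]
We define $V_1=a\zeta(r)+b\phi(r)\cos(5\theta/2)$ on $P_1$, and we let $V_2$ be its mirror image.

By Green's formula, the identities in \eqref{eq:cert} hold for $i=1,2$ with the following measure $\beta$. On the segment $\theta=L/2$, it is $\frac52b\sin x\,\phi\,dr/r$, which is nonnegative. On the arc $r=\rho$, it is $\sigma\,d\theta$, where $\sigma$ is even about $L/2$ and
\[
\sigma=1+bp_0\big(\cos(5\theta/2)-s\big)\qquad\text{on }(0,L/2).
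\]
This function has mean $1$. Since $N>p_0d$, it satisfies
\[
\sigma\ge1-bp_0s(1+t)=\frac{(N-p_0d)\,t}{p_0d+Nt}\ge0 .
\]
Using \eqref{eq:cross} and $\frac52\sin x=\frac{25}4\cdot\frac L2s$, we compute
\begin{equation}\label{eq:outer}
-\frac{Q_1(V_1)+Q_2(V_2)}L=\big(-a\omega+bs+b^2p_0\delta\big)+\big(abds-b^2s^2Nt\big).
\end{equation}
The two brackets come from the arc and from the segment respectively.

\emph{The inner piece.} Let $U$ solve Bessel's equation of order $0$ with
\[
U(\eps)=1-m,\qquad-\eps U'(\eps)=\gamma U(\eps)=0.0202+0.9798\,m .
\]
By Appendix \ref{s:num}, with an error below $10^{-4}$ in each coefficient,
\begin{equation}\label{eq:U}
\frac2\pi U(\rho)=0.0016-0.5096\,m,\qquad-\frac2\pi\rho U'(\rho)=0.8026-2.3911\,m .
\end{equation}
In particular $U'(\rho)<0$. The function $U_0=U/(-\rho U'(\rho))$ satisfies $Q_0(U_0,v)=-\int_{r=\rho}v\,d\theta$ for all $v$. From \eqref{eq:U} and the range of $m$ we obtain
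\begin{equation}\label{eq:U0}
0.1-U_0(\rho)\le\frac{0.079+0.271\,m}{0.802-2.392\,m}.
\end{equation}

The function $\sigma-1$ contains only the modes $\cos(2\pi n\theta/L)$ with $n\ge1$, whose frequencies are at least $3$. By Lemma \ref{l:rad} (v), $Q_0$ is positive definite on the space of these modes, and $Q_0(v)\ge p_0\int_{r=\rho}v^2\,d\theta$ there. Hence there is $U_1$ in this space with $Q_0(U_1,v)=-\int_{r=\rho}(\sigma-1)v\,d\theta$. This identity holds for all $v$ on $P_0$, since distinct modes are orthogonal. By the Cauchy--Schwarz inequality,
\[
Q_0(U_1)\le\frac1{p_0}\int_0^L(\sigma-1)^2\,d\theta=L\,b^2p_0\delta .
\]
So $V_0=U_0+U_1$ satisfies the identity in \eqref{eq:cert}, and $-Q_0(V_0)/L\ge U_0(\rho)-b^2p_0\delta$.

\emph{The sign of the sum.} Adding \eqref{eq:outer}, inserting the values of $a$ and $b$, and using \eqref{eq:const}, we find
\begin{align*}
-\frac1L\sum_iQ_i(V_i)&\ge U_0(\rho)-\omega+2d\,bs-(p_0d+Nt)(bs)^2\\
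&=U_0(\rho)-\omega+\frac{d^2}{p_0d+Nt}\;>\;U_0(\rho)-0.1+\frac1{1.38+5.9\,t}.
\end{align*}
In view of \eqref{eq:U0}, it remains to check that $(1.38+5.9\,t)(0.079+0.271\,m)\le0.802-2.392\,m$, that is,
\[
t\,(0.4661+1.5989\,m)\le0.69298-2.76598\,m .
\]
Multiply by $x=\pi/2+y$, and recall that $xm=0.39-0.74\,y$ and $t=x\tan y$. The right-hand side becomes at least $2.739\,y$. The left-hand side becomes at most
\[
x\,(1.356-0.717\,y)\tan y\le(2.131+0.23\,y-0.717\,y^2)\tan y .
\]
The Taylor coefficients of $(1-y\cot y)/y^2$ are nonnegative, and its value at $\pi/3$ is below $0.361$. So $y\cot y\ge1-0.361\,y^2$ on $(0,\pi/3]$. On this interval,
\[
2.739\,y\cot y-(2.131+0.23\,y-0.717\,y^2)\ge0.608-0.23\,y-0.272\,y^2>0.06 .
\]
This proves \eqref{eq:cert}, and Lemma \ref{l:three} applies.
\end{proof}

\subsection{Proof of Proposition \ref{p:far}}

\begin{proof}[Proof of Proposition \ref{p:far}]
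Let $I_1,\dots,I_4$ be the angular intervals of the windows in Lemma \ref{l:four}, and let $L_j$ be their lengths. Define $x_j,y_j,m_j$ by \eqref{eq:m}. Then $y_j>0$ and $\sum_jy_j=\pi/2$.

The forms $Q$ and $Q^\gamma$ agree on exterior functions. Proposition \ref{p:window} therefore shows that $Q^\gamma(z)\ge0$ in each window, with the corresponding value of $\gamma$.

Let $\bar z$ be the mean of $z$ on $\partial B_\eps$. It is positive, because $D_1$ meets $B_\eps$ and is not contained in it. A Fourier expansion and Lemma \ref{l:rad} (i) give
\[
\int_{B_\eps}(|\nabla z|^2-z^2)\,dx\ge\int_{r=\eps}\big((z-\bar z)^2-0.0202\,z^2\big)\,d\theta .
\]
We add the contributions of the four windows and minimize the integrand pointwise in $z(\eps,\theta)$. This yields
\[
Q(z)\ge\sum_{j=1}^4\int_{I_j}\Big((z-\bar z)^2+\frac{m_j}{1-m_j}z^2\Big)\Big|_{r=\eps}d\theta\ge\bar z^2\sum_{j=1}^4L_jm_j=\frac45\,\bar z^2\sum_{j=1}^4x_jm_j .
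\]
If all the $y_j$ are at most $\pi/3$, the last sum equals $1.56-0.74\,\pi/2>0$. Otherwise exactly one of them, say $y_4$, exceeds $\pi/3$. The sum is then
\[
1.17-0.74\Big(\frac\pi2-y_4\Big)-0.29\Big(\frac\pi2+y_4\Big)\ge1.17-0.74\,\frac\pi6-0.29\,\frac{5\pi}6>0.02 .
\]
In both cases $Q(z)>0$, which contradicts \eqref{eq:neg}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:HHT}, a minimal $5$-partition exists, and any such partition is equivalent to a regular one. We dilate the latter by the factor $R$. Its cells have dense union, so at least one of them meets $B_\eps$. By Proposition \ref{p:far} at least two do, and by Proposition \ref{p:near} the cells are five equal sectors. In the unit disk their energy is $j_{5/2,1}^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:class}]
Minimality is proved in \cite{HHT} for $k=2,4$, in \cite{S} for $k=3$, and in Theorem \ref{t:main} for $k=5$.

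The failure for $k\ge6$ is known, and we recall the reason. For even $k$ it follows from Theorem \ref{t:HHT}. For odd $k$ we use that the energy of a minimal $k$-partition is the $k$-th eigenvalue of $H_X$, where $X$ is the set of its interior vertices of odd degree \cite[Section 5]{HH13}. For sectors $X=\{0\}$. The eigenvalues of $H_{\{0\}}$ are the numbers $j_{\nu,n}^2$ with $\nu=\frac12,\frac32,\dots$, each counted twice. If $k\ge7$, then $j_{1/2,2}=2\pi<j_{7/2,1}\le j_{k/2,1}$. So at least $k+1$ eigenvalues lie below $j_{k/2,1}^2$, and the sectors are not minimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:AB}]
On each nodal domain of $u$, the function $|u|$ is a positive Dirichlet eigenfunction of $-\Delta$ with eigenvalue $\lambda$. Any five nodal domains thus form a partition of energy $\lambda$, and Theorem \ref{t:main} gives $\lambda\ge j_{5/2,1}^2$.

If equality holds, this partition is minimal. Then $|u|$ is a positive multiple of the ground state in each of five equal sectors, so the nodal set consists of five radii. The centre is the only interior point where an odd number of nodal arcs meet, and hence $X=\{0\}$. The converse is immediate.
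\end{proof}

\appendix
\section{Numerical values}\label{s:num}

The following values have an error below $10^{-5}$. The first four rows are tabulated in \cite[Table 9.1]{AS}. The last row follows from the entries at $5.8$ by Taylor's formula and Bessel's equation.
\[
\begin{array}{c|rrrr}
r&J_0&J_1&Y_0&Y_1\\\hline
0.2&0.99002&0.09950&-1.08111&-3.32382\\
1.2&0.67113&0.49829&0.22808&-0.62114\\
1.8&0.33999&0.58152&0.47743&-0.22366\\
2.4&0.00251&0.52019&0.51041&0.10049\\
R&0.08024&-0.31615&-0.32190&-0.10826
\end{array}
\]
We also use $j_{0,1}=2.4048\ldots$, $j_{0,2}=5.5200\ldots$ and $j_{7/2,1}=6.98\ldots$

\paragraph{Integer orders.} The table and the recurrence relations give
\[
h_{J_0}(\eps)\approx-0.0201,\qquad h_{J_1}(\eps)\approx0.990,\qquad h_{J_1}(1.8)\approx0.052,\qquad h_{J_0-2Y_0}(\eps)\approx-0.428 .
\]
For $Z=4J_0+Y_0$ they give $h_Z(\eps)\approx0.2033$, $h_Z(1.8)\approx-2.0596$ and $Z(R)\approx-0.0009$. The function $2J_3-Y_3$ is approximately $0.063$ at $R$, and its derivative at $\rho$ is approximately $-0.221$.

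The function $\zeta$ is a multiple of $J_0(R)Y_0-Y_0(R)J_0$, whence $\omega\approx0.09915$. Formula \eqref{eq:U} follows from the identity
\[
\frac2\pi U=-\eps\big(Y_1U+Y_0U'\big)(\eps)\,J_0+\eps\big(J_1U+J_0U'\big)(\eps)\,Y_0 ,
\]
in which the two coefficients are approximately $0.64293-1.72403\,m$ and $-0.00010-0.98993\,m$.

\paragraph{Half-integer orders.} Let $s_n=\sqrt{\pi/(2r)}\,J_{n+1/2}$, so that
\[
s_0=\frac{\sin r}r,\qquad s_1=\frac{s_0-\cos r}r,\qquad s_2=\frac{3s_1}r-s_0,\qquad p=\frac{rs_1}{s_2}-\frac52 .
\]
We find $p(1)\approx2.3548$, $p(1.8)\approx2.0111$ and $p(\rho)\approx1.5884$.

The function $\sqrt{\pi/(2r)}\,Y_{3/2}=-(\cos r+r\sin r)/r^2$ is negative on $(0,\rho]$. For $J_{3/2}-Y_{3/2}/200$ we get $h(\eps)\approx-0.450$ and $h(\rho)\approx0.080$.

Finally, differentiation shows that
\[
5\int_0^rs_2^2=\operatorname{Si}(2r)-r\,(2s_0^2+2s_1^2+s_2^2).
\]
With $\operatorname{Si}(4.8)\approx1.58998$ and $\operatorname{Si}(2R)\approx1.5337$, this gives $\int_\rho^Rs_2^2\approx0.18730$. Since $\rho\,s_2(\rho)^2\approx0.14904$, we obtain $N\approx7.854$.

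\end{document}
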